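\documentclass[11pt,a4paper]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,mathrsfs}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eexp}{\mathrm e}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\att}{\mathrm a}
\newcommand{\rep}{\mathrm r}
\newcommand{\fl}{\mathrm f}
\newcommand{\rk}{\mathrm{RK}}
\newcommand{\one}{\boldsymbol 1}
\newcommand{\cvec}{\bm c}
\newcommand{\Amat}{\mathsf A}
\newcommand{\Gclass}{\mathscr G}
\newcommand{\Ov}{\mathbf O}
\newcommand{\Lop}{\mathcal L}
\newcommand{\Res}{\mathcal N}

\title{Runge--Kutta shifts of the maximal-canard threshold:\\
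a short proof by correcting the canard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
At a planar fast--slow fold, a Runge--Kutta method of order two moves the
parameter value of the maximal canard. Lu proved that
\[
 \lambda_{\rk}-\lambda_{\fl}
 =K_\theta(J)h^2\eps^2+O(h^2\eps^{5/2})+O(\eexp^{-c/\eps}),
\]
uniformly over compact families of folds and methods and over the choice of
slow manifolds, with no relation between the step \(h\) and \(\eps\). We give
a short, self-contained proof of the full theorem, including the existence of
the invariant manifolds, and of its companion for matched manifolds. An
explicit correction of the canard of the flow is almost invariant under the
numerical map at the predicted parameter. One elementary estimate for a scalar
recurrence then supplies the manifolds, their transversality and the position
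of the threshold. No Gaussian asymptotics and no invariant-manifold theorem are
needed. The calculation identifies the fold factor in \(K_\theta(J)\) as the
third derivative of the slow variable along the singular canard.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A fold divides the critical curve of a planar fast--slow system into an
attracting and a repelling branch. Each branch gives rise to a slow manifold.
At a particular value \(\lambda_\fl\) of an unfolding parameter the two
manifolds join into one orbit, the maximal canard. A Runge--Kutta map has slow
manifolds as well, and they join at a slightly different value
\(\lambda_\rk\).

Lu \cite{Lu} determined the difference. For a fold \(J\) in the normal form
\eqref{eq:field} and a tableau \(\theta=(\Amat,b,\cvec)\) of order at least
two, its leading term is \(K_\theta(J)h^2\eps^2\), where
\begin{equation}
 \label{eq:K}
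 K_\theta(J)=-\frac{3\beta\,\Xi(J)}{4(D+2)},
 \qquad \Xi(J)=A+B-2E-2F_s .
\end{equation}
Only the second of the two order-three defects
\begin{equation}
 \label{eq:defects}
 \alpha=\tfrac12b^T\cvec^{\circ2}-\tfrac16,
 \qquad
 \beta=b^T\Amat\cvec-\tfrac16
\end{equation}
appears. The result concerns exactly invariant graphs, and its algebraic
remainder keeps the factor \(h^2\) however small \(h\) is compared with
\(\eps\).

The proof in \cite{Lu}, the only one we know, builds the graphs from
invariant-manifold theorems and a separate continuation to the fold. It expands
a one-step residual in the inner variables, shows that products of multipliers
approach a Gaussian, and evaluates the resulting sums by quadrature. The
numerical root is then captured by interpolation. The version for matched
manifolds also needs a resolvent expansion and an analysis of moving endpoints.

We replace the evaluation of the response by a verification. Let \(\gamma\) be
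the canard of the flow in slow time, and let \(\tau=h\eps\). At the parameter
\(\lambda_\fl+K_\theta(J)\tau^2\), the curve
\[
 \gamma+\tau^2\{(\alpha-\beta)\gamma''+\text{an explicit affine term}\}
\]
is mapped into itself up to an error that is already negligible. This follows
from Taylor's formula in the stage equations. The curve crosses the fold, so it
approximates both numerical slow manifolds at once, and their splitting is
small at that parameter. It remains to know the order of magnitude of the slope
of the splitting. Thus no sum has to be evaluated asymptotically, and a
telescoping bound for a scalar recurrence is enough. The same bound constructs
the invariant graphs.

For canards of planar flows we refer to \cite{BCDD,DR,KS}. That the canard
value is the one for which an approximate slow curve stays regular at the fold
is a classical principle; see \cite{Brons} for an account, and
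\cite{ElRabih,FS} for canards and delay in difference equations. Slow manifolds
of Runge--Kutta maps away from folds are treated in \cite{NS}. Discretized
canards are studied in \cite{EJ,EKPS}, and through modified equations in
\cite{EG}.

Several ingredients of our argument are borrowed. Inserting a smooth solution
into the stage equations is standard in stiff error analysis \cite{PR,HLR}. A
correction by a multiple of the second derivative is the first step of
Butcher's theory of effective order \cite{Butcher,HMKV}. Iterating a graph goes
back to Hadamard. From \cite{Lu} we take the setting and the statements, the
division of the stage equations by \(\eps\), the adjoint method on the
repelling side, the use of a scalar recurrence to compare graphs, and the idea
of a common cutoff for flow and map. No result of these papers is assumed in
the proofs.

Sections~\ref{sec:setting} and~\ref{sec:results} give the definitions and the
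two theorems. Section~\ref{sec:graphs} proves the scalar estimate and
transversality. Section~\ref{sec:defect} corrects the canard, and
Section~\ref{sec:root} locates the numerical threshold.
Section~\ref{sec:matched} treats matched manifolds, and
Section~\ref{sec:conclusion} interprets the coefficient. Two short appendices
construct the graphs.

\section{Normalized folds and the two thresholds}
\label{sec:setting}

The definitions in this section and the next are those of \cite{Lu}.

\subsection{Folds and methods}

Give \(x\) weight one and \(y,\eps,\lambda\) weight two. A fold datum \(J\) is
a vector field \(F=(f,\eps g)\) with
\begin{equation}
 \label{eq:field}
 \begin{aligned}
 f&=x^2-y+Ax^3+Bxy+C_\eps x\eps+Dx\lambda+R_f,\\
 g&=x-\lambda+Ex^2+F_sy+S_\eps\eps+R_g .
 \end{aligned}
\end{equation}
Here \(R_f\) and \(R_g\) are real on real arguments, bounded and holomorphic on
a fixed polydisc about \(0\in\mathbb C^4\), and of weighted order at least four
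and three respectively. A \emph{fold class} \(\Gclass\) is a set of such data,
compact in the coefficients and in the supremum norm of the remainders, on
which
\[
 \nu:=\tfrac12(D+2)
\]
has a positive lower bound. The critical curve \(y=\phi(x)\) is defined by
\(f(x,\phi(x),0,0)=0\).

A \emph{method family} \(\Theta\) is a finite union of compact sets of real
tableaux, each with a fixed number of stages, such that
\begin{equation}
 \label{eq:order}
 \Amat\one=\cvec,\qquad b^T\one=1,\qquad b^T\cvec=\tfrac12 .
\end{equation}
The numerical map is
\begin{equation}
 \label{eq:rk}
 \Phi(z)=z+h\sum_jb_jF(Z_j),\qquad Z_i=z+h\sum_ja_{ij}F(Z_j),
\end{equation}
on the branch with \(Z_i=z\) at \(h=0\). Since
\(Z_i=\Phi(z)-h\sum_j(b_j-a_{ij})F(Z_j)\), its local inverse \(\Phi^{-1}\) is
the step \(-h\) of the adjoint tableau \((\one b^T-\Amat,b,\one-\cvec)\), which
also satisfies \eqref{eq:order}.

\subsection{Invariant graphs and their splitting}

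Write \(\eps=r^2\) and \(\lambda=\eps L\), and put
\begin{equation}
 \label{eq:L0}
 L_0=\frac{-3A-B-4C_\eps+2E-2F_s+8S_\eps}{4(D+2)} .
\end{equation}
Fix a compact interval \(\Lambda\) whose interior contains \(L_0\) for every
\(J\in\Gclass\), and a sufficiently small \(\delta>0\). The attracting side
\(I_\att=[-2\delta,0]\) is the union of the \emph{collar}
\([-2\delta,-\delta/2]\) and the \emph{bridge} \([-\delta,0]\). The repelling
side \(I_\rep\), its collar and its bridge are the mirror images.

\begin{definition}[Admissible selections]
 \label{def:admissible}
A selection is a pair of graphs \(y=m_q(x,L)\) over \(I_q\times\Lambda\),
\(q\in\{\att,\rep\}\), in a fixed neighbourhood of the origin. It is
admissible, with constants \(B_{\rm sel},c_d,C_d>0\), if for \(i\le4\) and
\(j\le2\)
\begin{equation}
 \label{eq:admissible}
 \begin{aligned}
 \abs{\partial_x^i\partial_L^j(m_q-\phi)}&\le B_{\rm sel}\,\eps
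   &&\text{on the collar},\\
 \abs{\partial_x^i\partial_L^jm_q}&\le B_{\rm sel}\,r^{-\max(i-2,0)}
   &&\text{on the bridge},
 \end{aligned}
\end{equation}
and if each graph is invariant in the following sense.
\begin{itemize}
\item For the flow: \(\eps g=f\,\partial_xm_q\) and \(c_d\eps\le f\le C_d\eps\)
on the graph.
\item For the map: the image of a graph point under \(\Phi\) or \(\Phi^{-1}\)
is on the graph whenever its abscissa is in \(I_q\); the stages stay in a fixed
neighbourhood; and \(\Phi\) increases the abscissa of a graph point by an
amount in \([c_dh\eps,C_dh\eps]\).
\end{itemize}
The \emph{splitting} of a selection is
\(\Delta(L)=m_\rep(0,L)-m_\att(0,L)\). If \(\Delta(L)=0\), then
\(\lambda=\eps L\) is its \emph{threshold}.
\end{definition}

The subscripts \(\fl\) and \(\rk\) distinguish the flow from the map.

\section{The threshold laws}
\label{sec:results}

\subsection{Independent selections}

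The main theorem is \cite[Theorem~3.2]{Lu}.

\begin{theorem}[Threshold displacement]
 \label{thm:main}
Fix \(\Gclass\) and \(\Theta\). Let \(0<c_d\le\frac14\) and \(C_d\ge1\), and
let \(B_{\rm sel}\) be sufficiently large. There are \(r_0,h_0,C,c,C_W>0\) such
that the following holds for all \(J\in\Gclass\), \(\theta\in\Theta\),
\(0<r\le r_0\) and \(0<h\le h_0\).
\begin{enumerate}
\item[\rm(i)] The flow and the map have admissible selections.
\item[\rm(ii)] The splitting of every admissible selection satisfies
\(cr^3\le\Delta'\le Cr^3\) on \(\Lambda\). It has exactly one zero, and this
zero lies in the window \(\abs{L-L_0}\le C_Wr\).
\item[\rm(iii)] The thresholds of any admissible flow selection and any
admissible map selection satisfy
\begin{equation}
 \label{eq:main}
 \boxed{\;\abs{\lambda_\rk-\lambda_\fl-K_\theta(J)h^2r^4}
 \le Ch^2r^5+C\eexp^{-c/r^2}.\;}
\end{equation}
\end{enumerate}
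\end{theorem}

In \cite{Lu} the remainder is written
\(O(h^2r^5+h^3r^5)+O(r^{-M}\eexp^{-c/r^2})\), which \eqref{eq:main} implies.

\subsection{Matched selections}

The exponential term disappears when the two selections are chosen together.

\begin{definition}[Matched rules]
 \label{def:matched}
A matched rule assigns an admissible flow selection to each \((J,r)\) and an
admissible map selection to each \((J,\theta,r,h)\), subject to two conditions
with uniform constants. First, the flow graphs satisfy \eqref{eq:admissible}
for \(i\le5\), and they continue as orbits past \(x=0\) over a fixed multiple
of \(r\), with the bridge bounds. Second, there are functions \(U_{q,2}(x,L)\),
independent of \(h\) and bounded in \(C_x^3C_L^1\), such that
\begin{equation}
 \label{eq:matching}
 \frac{m_{\rk,q}-m_{\fl,q}}{h^2\eps^2}=U_{q,2}+O(h)
 \quad\text{in \(C_x^3C_L^1\) on the collars.}
\end{equation}
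\end{definition}

The companion theorem is \cite[Theorem~3.5]{Lu}.

\begin{theorem}[Matched displacement]
 \label{thm:matched}
Matched rules exist. For each of them, after decreasing \(r_0\) and \(h_0\),
\begin{equation}
 \label{eq:matched}
 \abs{\lambda_\rk-\lambda_\fl-K_\theta(J)h^2r^4}\le Ch^2r^5 .
\end{equation}
For each fixed \(r\le r_0\) there is a number \(\kappa=\kappa(J,\theta,r)\)
such that, as \(h\to0\),
\begin{equation}
 \label{eq:fixed-r}
 \lambda_\rk-\lambda_\fl=\kappa h^2+O_r(h^3),
 \qquad \kappa=K_\theta(J)r^4+O(r^5).
\end{equation}
The constants may depend on the rule, but not on \(J\) or \(\theta\).
\end{theorem}

\subsection{Plan of the proof}

Part (ii) of Theorem~\ref{thm:main} is Proposition~\ref{prop:slope}, which
treats the flow and the map together. For (iii), Proposition~\ref{prop:defect}
provides an almost invariant curve at the predicted parameter, and
Section~\ref{sec:root} compares both numerical graphs with it. Part (i) is
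proved in Appendix~\ref{app:existence}. The only estimate that extends over
more than one step is Lemma~\ref{lem:damping}.

Throughout,
\[
 \sigma=\sigma(x)=r+\abs x,\qquad\text{so that}\quad\eps\le r\sigma\le\sigma^2 .
\]
The constants \(C,c>0\), and those in \(O(\cdot)\), change from line to line.
Unless we say otherwise, they are independent of \(J,\theta,r,h,L\) and of the
selections. We decrease \(r_0\) and \(h_0\) finitely many times without
comment.

\section{Invariant graphs and transversality}
\label{sec:graphs}

\subsection{A common form for flow and map}

Evaluate \(g\) and the derivatives of \(f\) at \((x,\phi(x),0,0)\), and set
\[
 p_0=\frac{g}{\phi'},\qquad
 \Gamma=\frac{p_0-f_\eps-Lf_\lambda}{f_y},\qquad
 \mu_0=-\phi'f_y .
\]
We have \(\phi=x^2+(A+B)x^3+O(x^4)\), \(g=x+(E+F_s)x^2+O(x^3)\) and
\(f_y=-1+Bx+O(x^2)\). So the three functions are analytic, and modulo
\(O(x^2)\)
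\begin{equation}
 \label{eq:jets}
 \begin{gathered}
 p_0=\tfrac12+p_1x,\qquad
 \Gamma=-\tfrac12-\bigl(p_1-C_\eps-DL+\tfrac12B\bigr)x,\qquad
 \mu_0=2x,\\
 p_1=\tfrac12(E+F_s)-\tfrac34(A+B).
 \end{gathered}
\end{equation}
We take \(\delta\) so small that, for \(\abs x\le6\delta\), the critical curve
lies well inside the polydisc, \(\frac13\le p_0\le\frac23\),
\(1\le\mu_0/x\le3\) and \(\sigma\le1\).

Introduce the coordinate \(w\) by
\[
 y=\psi(x)+\eps w,\qquad\psi=\phi+\eps\Gamma .
\]
It ranges over a fixed bounded interval, large enough to contain the admissible
collars. Call a function of \((x,w,L,\eps,h)\) \emph{regular} if it is smooth,
also at \(\eps=0\) and \(h=0\), and each of its derivatives is uniformly
bounded. From \(\dot x=f\) and \(\dot w=g-\psi_xf/\eps\) we obtain
\begin{equation}
 \label{eq:flow}
 \dot x=\eps P_0,\qquad\dot w=\mu_0w+\eps G_0,\qquad
 P_0|_{\eps=0}=p_0+f_yw,
\end{equation}
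with \(P_0,G_0\) regular. At \(x=w=\eps=0\), equations \eqref{eq:jets} and
\eqref{eq:L0} give
\begin{equation}
 \label{eq:G0}
 G_0=-L-\tfrac12F_s+S_\eps-\tfrac12\Gamma_x(0,L)=\nu(L_0-L).
\end{equation}

By a \emph{step} we mean the time-\(h\) map of the flow, or the map
\eqref{eq:rk} of a tableau in \(\Theta\) or of its adjoint.

\begin{lemma}[Form of a step]
 \label{lem:step}
For \(\abs x\le5\delta\) and \(\abs h\le h_0\), every step has the form
\begin{equation}
 \label{eq:step}
 x^+=x+h\eps P,\qquad w^+=(1+h\mu)w+h\eps G .
\end{equation}
The functions \(P\), \(G\) and \(\mu=\mu(x,h)=(1+O(h))\mu_0(x)\) are regular,
and
\begin{equation}
 \label{eq:step-values}
 P=p_0+O(\abs w+\eps),\qquad P_L=O(\eps),\qquad
 G|_{x=w=\eps=0}=\nu(L_0-L).
\end{equation}
\end{lemma}

\begin{proof}
Let \(\psi[x,X]=\int_0^1\psi_x(x+t(X-x))\dd t\). In the new coordinates the
stage equations are exactly
\begin{equation}
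 \label{eq:stages}
 \begin{aligned}
 X_i&=x+h\eps\sum_ja_{ij}P_0,\\
 W_i&=w+h\sum_ja_{ij}
 \bigl\{\mu_0W_j+\eps G_0+(\psi_x(X_j)-\psi[x,X_i])P_0\bigr\},
 \end{aligned}
\end{equation}
where \(P_0,G_0,\mu_0\) are evaluated at \((X_j,W_j)\). The output is given by
the same formulas with \(b_j\) and \(x^+\) in place of \(a_{ij}\) and \(X_i\).
For small \(h\) the system is a contraction, so its solution is regular.

At \(\eps=0\) all \(X_i\) equal \(x\), and the second line is the method
applied to \(\dot w=\mu_0(x)w\), an equation free of \(L\). This gives
\eqref{eq:step} with \(\mu=\mu_0b^T(I-h\mu_0\Amat)^{-1}\one\), and the two
claims about \(P\).

At \(x=w=0\) we have \(W_j=O(\eps)\), \(P_0=\frac12+O(\eps)\),
\(X_j=\frac12c_jh\eps+O(\eps^2)\) and \(x^+=\frac12h\eps+O(\eps^2)\). Hence
\(\mu_0W_j=O(\eps^2)\) and
\[
 \psi_x(X_j)-\psi[0,x^+]=h\eps(c_j-\tfrac12)+O(\eps^2).
\]
Since \(\sum_jb_j(c_j-\frac12)=0\), the claim about \(G\) follows from
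\eqref{eq:G0}.

For the flow, integrate \eqref{eq:flow} over time \(h\). The same two
evaluations apply, with no \(\psi\)-term and with
\(1+h\mu=\eexp^{h\mu_0}\).
\end{proof}

Fix \(\eta>0\) such that \(\frac14\le P_0,P\le1\) for \(\abs w\le2\eta\). From
now on \(h>0\). An invariant graph \(w=w(x,L)\) satisfies
\begin{equation}
 \label{eq:invariance}
 w\circ T=(1+h\mu)w+h\eps G,\qquad T=x+h\eps p,\qquad p=P(x,w(x,L)),
\end{equation}
wherever \(x\) and \(T(x)\) are in its domain. This includes flow graphs, which
are arcs of orbits.

The repelling side reduces to the attracting one. If we use the inverse step
and replace \(x\) by \(-x\), then \eqref{eq:step} and the bounds on \(P\) and
\(\mu/x\) are preserved, while \(G\) changes sign. We call this
\emph{reflection}.

\subsection{A scalar damping estimate}

\begin{lemma}[Damping]
 \label{lem:damping}
Let \(I=[x_*,\xi]\), where \(-5\delta\le x_*\le-\delta\) and \(\xi\le r\). Let
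\(T=x+h\eps p\), with \(p\) continuous on \(I\) and \(\frac14\le p\le1\).
Suppose that
\begin{equation}
 \label{eq:recurrence}
 u\circ T=(1+ha)u+h\rho,\qquad
 \abs a\le C\sigma,\qquad a\le-c\abs x+Cr
\end{equation}
at every \(x\in I\) with \(T(x)\in I\). Let \(u_*\) be the supremum of
\(\abs u\) over \(x\le x_*+h\eps\), and fix an integer \(k\).
\begin{enumerate}
\item[\rm(a)] If \(\abs\rho\le Q\sigma^{k+1}\), then
\(\abs u\le C(Q+u_*)\sigma^k\) on \(I\).
\item[\rm(b)] If \(\xi=0\) and \(\abs{\rho-\bar\rho}\le Q\sigma^{k+1}\) for a
constant \(\bar\rho\), then
\[
 u(0)=\vartheta\bar\rho/r+O(Qr^k+u_*\eexp^{-c/\eps}),
 \qquad c\le\vartheta\le C .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By the intermediate value theorem, each \(x\in I\) is the last point of a
\(T\)-orbit \(x_0<\dots<x_n\) in \(I\) with \(x_0\le x_*+h\eps\). Then
\[
 u(x)=\Pi_0u(x_0)+h\sum_{m<n}\Pi_{m+1}\rho(x_m),\qquad
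 \Pi_m=\prod_{m\le l<n}(1+ha(x_l)).
\]
Write \(\sigma_l=\sigma(x_l)\). As \(\sigma_l/\sigma_{l+1}=1+O(hr)\), there is
\(c_1>0\) with
\[
 0<(1+ha(x_l))(\sigma_l/\sigma_{l+1})^k\le1-2c_1h\sigma_l+Chr .
\]
The right side exceeds \(1-c_1h\sigma_l\) only if \(\sigma_l=O(r)\). This
happens for \(O(1/(hr))\) indices, each of which costs a factor \(1+O(hr)\).
Therefore
\[
 \Pi_m\le C(\sigma_n/\sigma_m)^k\pi_m,\qquad
 \pi_m=\prod_{m\le l<n}(1-c_1h\sigma_l).
\]
The terms \(c_1h\sigma_m\pi_{m+1}=\pi_{m+1}-\pi_m\) telescope, so
\begin{equation}
 \label{eq:telescope}
 h\sum_{m<n}\Pi_{m+1}\sigma_m^{k+1}\le C\sigma_n^k .
\end{equation}
This proves (a), because \(\sigma_0\) is of order one.

Now let \(x=0\). At least \(c/(h\eps)\) indices have \(\sigma_l\ge\delta/2\),
so \(\Pi_0\le C\pi_0\le C\eexp^{-c/\eps}\). Put
\(\vartheta=hr\sum_{m<n}\Pi_{m+1}\). It is bounded above by
\eqref{eq:telescope} with \(k=0\). The last \(\lfloor1/(hr)\rfloor\) steps take
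place in \([-r,0]\), where \(\abs a\le Cr\). For these steps \(\Pi_{m+1}\ge c\),
and so \(\vartheta\ge c\).
\end{proof}

\subsection{The slope of the splitting}

\begin{proposition}[Transversality]
 \label{prop:slope}
Part {\rm(ii)} of Theorem~\ref{thm:main} holds. Moreover, every admissible
graph satisfies \(w=O(r)\) for \(L\in\Lambda\), and \(w=O(\eps)\) for
\(\abs{L-L_0}\le C_Wr\).
\end{proposition}

\begin{proof}
Consider the attracting graph, and take \(x_*=-2\delta\). On the collar,
\(w\), \(w_x\) and \(w_L\) are bounded by \eqref{eq:admissible}. Except within
\(O(h\eps)\) of its ends, \eqref{eq:invariance} gives
\(h\mu w=w\circ T-w-h\eps G=O(h\eps)\). Hence \(w=O(\eps)\) on the whole
collar.

On the largest interval \([-2\delta,\xi]\subset I_\att\) where
\(\abs w\le\eta\), Lemma~\ref{lem:damping}(a) with \(k=-1\) gives
\(\abs w\le C\eps/\sigma\le Cr<\eta\). Thus \(\xi=0\). By
\eqref{eq:step-values}, along the graph
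\begin{equation}
 \label{eq:G-on-graph}
 G=\nu(L_0-L)+O(\sigma),\qquad G_L=-\nu+O(\sigma).
\end{equation}
A second application, with \(k=0\), gives
\begin{equation}
 \label{eq:w-small}
 \abs w\le C\eps\,(1+\abs{L-L_0}/r).
\end{equation}

By \eqref{eq:admissible} we have \(w_{xx}=O(1/\eps)\). Taylor's formula on
intervals of length \(r\) then gives \(w_x=O(1/r)\). Differentiating
\eqref{eq:invariance} in \(L\) shows that \(u=w_L\) satisfies
\eqref{eq:recurrence} with
\begin{align*}
 a&=\mu+\eps\{G_w-P_w\,(w_x\circ T)\}=\mu+O(r),\\
 \rho&=\eps\{G_L-P_L\,(w_x\circ T)\}=-\nu\eps+O(\eps\sigma).
\end{align*}
By Lemma~\ref{lem:damping}(b), \(w_L(0,L)=-\vartheta\nu r+O(\eps)\). Reflection
gives the same estimates on the repelling side, with the opposite sign in this
last formula.

Since \(\Delta=\eps(w_\rep-w_\att)|_{x=0}\), we obtain
\(cr^3\le\Delta'\le Cr^3\). By \eqref{eq:w-small},
\(\abs{\Delta(L_0)}\le Cr^4\). So \(\Delta\) has exactly one zero, at distance
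\(O(r)\) from \(L_0\). This fixes \(C_W\).
\end{proof}

\section{The numerical defect along the corrected canard}
\label{sec:defect}

Fix an admissible flow selection, with threshold \(\lambda_\fl=\eps L_\fl\). At
this parameter its two graphs form one orbit over \([-2\delta,2\delta]\). Write
it as \(\gamma(s)=(x(s),y(s))\) in the slow time \(s=\eps t\), so that
\(\eps\gamma'=F(\gamma)\). The symbol \(\Ov_k\) denotes a vector whose first
component is \(O(\sigma^k)\) and whose second is \(O(\sigma^{k+1})\), where
\(\sigma=\sigma(x(s))\).

\subsection{Three derivatives of the canard}

\begin{lemma}
 \label{lem:canard}
Put \(Y_3=-\frac38\Xi(J)\). Along \(\gamma\),
\begin{equation}
 \label{eq:canard}
 \gamma'=(\tfrac12,0)+O(\sigma),\qquad
 \gamma''=(\tfrac12p_1,\tfrac12)+O(\sigma),\qquad
 \eps\gamma'''=(0,\eps Y_3)+\Ov_2 .
\end{equation}
\end{lemma}

\begin{proof}
The graph of \(\gamma\) solves \(\eps P_0w_x=\mu_0w+\eps G_0\). By
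Proposition~\ref{prop:slope} and \eqref{eq:G0}, \(w=O(\eps)\) and
\(G_0=O(\sigma)\). The equation and its derivative therefore give
\(w_x=O(\sigma)\) and \(\eps w_{xx}=O(\sigma^2)\). From \(x'=P_0(x,w(x))\) we
get
\[
 x'=\tfrac12+O(\sigma),\qquad x''=\tfrac12p_1+O(\sigma),\qquad
 \eps x'''=O(\sigma^2).
\]
Next, \(y'=g=O(\sigma)\) and \(y''=g_xx'+g_yy'=\frac12+O(\sigma)\). Finally,
\[
 y'''=g_xx''+g_{xx}x'^2+g_yy''+O(\sigma)
 =\tfrac12(p_1+E+F_s)+O(\sigma)=Y_3+O(\sigma). \qedhere
\]
\end{proof}

\subsection{One step from the corrected curve}

Let \(\tau=h\eps\) and \(K=K_\theta(J)\). Formula \eqref{eq:K} says precisely
that
\begin{equation}
 \label{eq:balance}
 \nu K=\beta Y_3 .
\end{equation}
Put \(\bm v=\frac12\cvec^{\circ2}-\Amat\cvec\), so that
\(b^T\bm v=\alpha-\beta\), and
\(\omega=\frac12b^T\Amat\{(\alpha-\beta)\one-\bm v\}\). The corrected canard
and the predicted parameter are
\begin{equation}
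 \label{eq:corrector}
 z=\gamma+\tau^2e,\qquad
 e(s)=(\alpha-\beta)\gamma''(s)+\bigl(h\omega,\;KD\,x(s)\bigr),\qquad
 \lambda_*=\lambda_\fl+K\tau^2 .
\end{equation}

\begin{proposition}[Almost invariance]
 \label{prop:defect}
At the parameter \(\lambda_*\), and for \(\abs{x(s)}\le\frac32\delta\),
\[
 \Phi(z(s))=z(s+\tau)+h\tau^2\,\Ov_2 .
\]
\end{proposition}

\begin{proof}
Over slow times \(O(\tau)\) the weight \(\sigma\) changes by a factor
\(1+O(r)\), so we may evaluate it at \(s\) throughout. By \eqref{eq:stages},
the stages lie within \(O(\tau)\) of \(z(s)\). Define \(e_i\) and \(R_i\) by
\[
 Z_i=\gamma(s+c_i\tau)+\tau^2e_i,\qquad
 F(Z_i;\lambda_*)=F(\gamma(s+c_i\tau);\lambda_\fl)+\tau^2R_i .
\]
Then \(hF(Z_i;\lambda_*)=\tau\gamma'(s+c_i\tau)+h\tau^2R_i\). Since
\(\tau\gamma'''=O(\sigma^2)\), Taylor's formula turns the stage equations into
\begin{equation}
 \label{eq:stage-errors}
 e_i=e-v_i\gamma''+h\sum_ja_{ij}R_j+O(\sigma^2).
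\end{equation}
As \(\abs{R_j}\le C(1+\abs{e_j})\) and \(h\) is small, the \(e_i\) are bounded.
We may therefore linearize \(F=(f,\eps g)\) at \((\gamma(s),\lambda_\fl)\),
with an error \((O(\tau),O(\eps\tau))\) in \(R_i\). By \eqref{eq:field},
\begin{equation}
 \label{eq:linearize}
 R_i=\begin{pmatrix}O(\sigma)&-1+O(\sigma)\\O(\eps)&O(\eps)\end{pmatrix}e_i
 +K\begin{pmatrix}Dx\\-\eps\end{pmatrix}+\Ov_2 ,
\end{equation}
where the matrix is the Jacobian at that point and does not depend on \(i\).

The second component of \(R_j\) is \(O(\eps)\). So \eqref{eq:stage-errors} and
\eqref{eq:canard} show that the second component of \(e_i\) is
\(\frac12(\alpha-\beta-v_i)+O(\sigma)\). Returning to \eqref{eq:linearize}, we
find
\[
 R_i=\bigl(-\tfrac12(\alpha-\beta-v_i),0\bigr)+\Ov_1,\qquad
 \sum_{i,j}b_ia_{ij}R_j=(-\omega,0)+\Ov_1 .
\]
Now average \eqref{eq:stage-errors}, and then \eqref{eq:linearize}, with the
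weights \(b_i\). The choice of \(e\) gives
\begin{equation}
 \label{eq:averages}
 \sum_ib_ie_i=(0,KDx)+\Ov_1,\qquad
 \sum_ib_iR_i=(0,-K\eps)+\Ov_2 .
\end{equation}

The difference \(\Phi(z(s))-z(s+\tau)\) is the sum of the three terms
\begin{align*}
 \gamma(s)+\tau\sum_ib_i\gamma'(s+c_i\tau)-\gamma(s+\tau)
  &=\tau^3\bigl(0,\alpha Y_3\bigr)+h\tau^2\Ov_2,\\
 \tau^2\{e(s)-e(s+\tau)\}
  &=\tau^3\bigl(0,-(\alpha-\beta)Y_3-\tfrac12KD\bigr)+h\tau^2\Ov_2,\\
 h\tau^2\sum_ib_iR_i&=\tau^3\bigl(0,-K\bigr)+h\tau^2\Ov_2 .
\end{align*}
The first two lines follow from \eqref{eq:canard}. For the first, note that its
left side vanishes on quadratic polynomials by \eqref{eq:order}, and equals
\(\alpha\tau^3\) on \(s^3/6\). The third line is \eqref{eq:averages}. The
leading terms add up to \(\tau^3(0,\beta Y_3-\nu K)\), which is zero by
\eqref{eq:balance}.
\end{proof}

\section{From the corrected canard to the numerical threshold}
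\label{sec:root}

Let \(w\) be an invariant graph of a step, and let \(\widetilde w\) be any
\(C^1\) graph. Set \(\Res(x,w)=w^+-\widetilde w(x^+)\) and
\(u=w-\widetilde w\). Invariance says that \(u\circ T=\Res(x,w(x))\), so by
\eqref{eq:step}
\begin{equation}
 \label{eq:compare}
 u\circ T=(1+ha)u+\Res(x,\widetilde w(x)),\qquad
 a=\mu+\eps\int_0^1\{G_w-\widetilde w_x(x^+)P_w\}\dd t .
\end{equation}
The integrand is evaluated at the point \((x,\widetilde w+tu)\).

Take the step \(\Phi\), and suppose that \(\widetilde w_x=O(1/r)\). Then
\(a=\mu+O(r)\), and Lemma~\ref{lem:damping} applies on the attracting side. On
the repelling side, solve \eqref{eq:compare} for \(u\) in terms of \(u\circ T\)
and reflect. The rate becomes \(-a/(1+ha)\) and the source is multiplied by a
bounded factor, so the lemma applies there too.

\begin{proposition}[Location of the threshold]
 \label{prop:root}
Given admissible selections for the flow and the map, let \(d\) be the supremum
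of \(\abs{w_{\rk,q}-w_{\fl,q}}\) over both collars and over \(L\in\Lambda\).
Then
\[
 \abs{\lambda_\rk-\lambda_\fl-Kh^2\eps^2}\le Ch^2r^5+Cd\,\eexp^{-c/\eps}.
\]
\end{proposition}

\begin{proof}
Work at \(L_*=\lambda_*/\eps=L_\fl+Kh^2\eps\), which lies in \(\Lambda\). By
\eqref{eq:canard}, \(z-\gamma=O(h^2\eps^2)\) and \(z'-\gamma'=O(\eps)\). Hence
\(z\) traces a graph \(y=\widetilde m(x)\) over \(\abs x\le\frac54\delta\), of
slope \(O(\sigma)\). In the coordinate \(w\) this graph satisfies
\[
 \widetilde w=w_\fl(\cdot,L_\fl)+O(h^2\eps),\qquad\widetilde w_x=O(1).
\]
Proposition~\ref{prop:defect} and the bound on the slope give, for
\(\abs x\le\delta\),
\[
 \Res(x,\widetilde w(x))=\frac{y^+-\widetilde m(x^+)}{\eps}
 =h\cdot O(h^2\eps\sigma^3).
\]
Apply Lemma~\ref{lem:damping}(b) to \(u=w_{\rk,q}-\widetilde w\) on each side,
with \(x_*=-\delta\), \(\bar\rho=0\) and \(k=2\). Since \(\partial_Lw_\fl\) is
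bounded on the collars, \(u_*\le d+Ch^2\eps\). Thus
\[
 \abs{w_{\rk,q}(0,L_*)-\widetilde w(0)}\le C(h^2\eps^2+d\,\eexp^{-c/\eps}),
 \qquad q\in\{\att,\rep\}.
\]
The value \(\widetilde w(0)\) is the same on both sides, so
\(\abs{\Delta_\rk(L_*)}\le C\eps(h^2\eps^2+d\,\eexp^{-c/\eps})\). By
Proposition~\ref{prop:slope},
\(\abs{\lambda_\rk-\lambda_*}\le C\eps r^{-3}\abs{\Delta_\rk(L_*)}\), and the
claim follows.
\end{proof}

By \eqref{eq:admissible} we always have \(d\le2B_{\rm sel}\). This proves part
(iii) of Theorem~\ref{thm:main}.

\section{Matched graphs and the limit of small steps}
\label{sec:matched}

\begin{proof}[Proof of Theorem~\ref{thm:matched}]
Appendix~\ref{app:matched} constructs a matched rule. For any such rule
\(d=O(h^2\eps)\), so Proposition~\ref{prop:root} gives \eqref{eq:matched}.

Now fix \(r\), and let constants depend on it. Use \eqref{eq:compare} with
\(\widetilde w=w_{\fl,q}\), continued past \(x=0\). By its differential
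equation, this graph has \(x\)-derivatives of every order that are bounded and
Lipschitz in \(L\). The flow preserves it and the method has order two, so
\(\Res(x,w_\fl(x))=h^3\eps\rho_h\) with \(\rho_h=\rho_0+O(h)\). Therefore
\begin{equation}
 \label{eq:Uh}
 U_h:=\frac{w_\rk-w_\fl}{h^2\eps}\quad\text{solves}\quad
 \Lop_hU_h=\rho_h,\qquad\Lop_hu:=\frac{u\circ T-u}{h}-au .
\end{equation}
By \eqref{eq:matching} and Lemma~\ref{lem:damping}(a), \(U_h\) is bounded. So
\(p\) and \(a\) differ by \(O(h)\) from their values \(P_0\) and \(a_0\) at
\(h=0\), \(w=w_\fl\). Put \(\Lop_0=\eps P_0\partial_x-a_0\). The identity
\begin{equation}
 \label{eq:quotient}
 \frac{u\circ T-u}{h}=\eps p\int_0^1u_x(x+th\eps p)\dd t
\end{equation}
shows that \((\Lop_h-\Lop_0)u=O(h\norm u_{C_x^2})\).

Let \(U^q\) solve the linear equation \(\Lop_0U^q=\rho_0\) on the bridge, with
\(U^q=U_{q,2}\) at \(\abs x=\delta\). It is smooth in \(x\) and Lipschitz in
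\(L\). Then \(\Lop_h(U_h-U^q)=O(h)\), and \eqref{eq:matching} gives
\(U_h-U^q=O(h)\) within \(h\eps\) of \(\abs x=\delta\). By
Lemma~\ref{lem:damping}(a), \(U_h=U^q+O(h)\) at \(x=0\). Hence
\[
 \Delta_\rk(L)=\Delta_\fl(L)+h^2\eps^2(U^\rep-U^\att)(0,L)+O(h^3).
\]
Evaluate this at the zero of \(\Delta_\rk\), which is \(L_\fl+O(h^2)\) by
\eqref{eq:matched}. We obtain the expansion in \eqref{eq:fixed-r}, with
\(\kappa=-\eps^3(U^\rep-U^\att)(0,L_\fl)/\Delta_\fl'(L_\fl)\). The estimate for
\(\kappa\), with a constant independent of \(r\), follows on dividing
\eqref{eq:matched} by \(h^2\) and letting \(h\to0\).
\end{proof}

\section{Interpretation and outlook}
\label{sec:conclusion}

Equation \eqref{eq:balance} gives the coefficient a direct meaning. In one step
the method gains \(\beta\tau^3y'''\) in the slow variable, relative to the
corrected canard. The parameter shift \(K\tau^2\) takes \(\nu K\tau^3\) away,
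and the threshold is where the two effects balance. For the van der Pol fold
\(f=x^2-y-x^3/3\), \(g=x-\lambda\), the reduced flow is \(x'=1/(2-x)\),
\(y'=x\). Thus \(y'''=1/8\) at the fold and \(K=\beta/8\), as found in
\cite{Lu}.

The condition \(\beta=0\) is also familiar. Together with \eqref{eq:order}, it
is the condition for \emph{effective order three} \cite{Butcher,HMKV}. Such a
method becomes third order after a change of variables
\(z\mapsto z+\alpha h^2F'F+\cdots\). Along an orbit \(h^2F'F=\tau^2\gamma''\),
which is the main term of our correction. This explains the absence of
\(\alpha\) from the threshold: a change of variables moves both slow manifolds
but does not alter whether they meet. It would be interesting to know how far
higher effective order improves the dependence of the shift on \(\eps\).

\appendix

\section{Construction of admissible graphs}
\label{app:existence}

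\subsection{Derivatives in the damping estimate}

For smooth functions on \([-5\delta,\xi]\times\Lambda\), put
\[
 \norm u_{n,k}=\max_{i+j\le n}\sup\,\sigma^{i-k}
 \abs{\partial_x^i\partial_L^ju}.
\]
Leibniz's rule gives
\(\norm{uv}_{n,k+l}\le C\norm u_{n,k}\norm v_{n,l}\). Since
\(r\le\sigma\le1\), we also have
\(r\norm u_{n,k+1}\le\norm u_{n,k}\le\norm u_{n,k+1}\).

\begin{lemma}
 \label{lem:derivatives}
Let \(u,p,a,\rho\) be smooth and satisfy the hypotheses of
Lemma~\ref{lem:damping} for each \(L\), with \(x_*=-5\delta\). Suppose that
\(u=0\) for \(x\le-\frac92\delta\), and that
\(\norm p_{n,0}+\norm a_{n,1}\le C\). Then
\(\norm u_{n,k}\le C\norm\rho_{n,k+1}\).
\end{lemma}

\begin{proof}
The case \(n=0\) is Lemma~\ref{lem:damping}(a). Let \(n\ge1\), and assume by
scaling that \(\norm\rho_{n,k+1}\le1\). Differentiating \eqref{eq:recurrence}
gives
\begin{align*}
 u_x\circ T&=(1+h\hat a)u_x+h\hat\rho,\qquad
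 \hat a=\frac{a-\eps p_x}{1+h\eps p_x},\qquad
 \hat\rho=\frac{a_xu+\rho_x}{1+h\eps p_x},\\
 u_L\circ T&=(1+ha)u_L
 +h\bigl\{a_Lu+\rho_L-\eps p_L[(1+h\hat a)u_x+h\hat\rho]\bigr\}.
\end{align*}
Since \(\norm{\eps p_x}_{n-1,0}\le Cr\), we have \(\hat a=a+O(r)\) and
\(\norm{\hat a}_{n-1,1}\le C\). Now use the case \(n-1\) three times. It first
bounds \(\norm u_{n-1,k}\), and hence \(\norm{\hat\rho}_{n-1,k}\). It next
bounds \(\norm{u_x}_{n-1,k-1}\), and hence the expression in braces in the norm
\(\norm\cdot_{n-1,k+1}\). It finally bounds \(\norm{u_L}_{n-1,k}\). Together
these bound \(\norm u_{n,k}\).
\end{proof}

\subsection{Iterating an invariant segment}

\begin{proof}[Proof of Theorem~\ref{thm:main}{\rm(i)}]
Choose a smooth cutoff \(\chi(x)\), equal to one for \(\abs x\le3\delta\) and
to zero for \(\abs x\ge4\delta\). Define a new vector field in the
\((x,y)\)-plane by
\[
 \dot x=\eps P_0,\qquad\dot w=\mu_0w+\eps\chi G_0,\qquad y=\chi\psi+\eps w ,
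\]
and form its Runge--Kutta maps in the coordinates \((x,y)\). Nothing has
changed for \(\abs x\le3\delta\). Lemma~\ref{lem:step} and its proof hold with
\(\chi\psi,\chi G_0\) in place of \(\psi,G_0\). If \(x\le-\frac92\delta\) and
\(w=0\), then \eqref{eq:stages} is solved with all \(W_i=0\). So the segment
\(w=0\), \(-5\delta\le x\le-\frac92\delta\), is an invariant graph for the flow
and for every method.

Fix a forward step. Suppose that the iterates of the segment form a smooth
invariant graph over \([-5\delta,\xi]\times\Lambda\), with \(\xi\le r\) and
\(\norm w_{9,0}\le\eta\). By the chain rule, \(P\) and \(G\) along this graph
are bounded in \(\norm\cdot_{9,0}\). Lemma~\ref{lem:derivatives}, applied to
\eqref{eq:invariance}, gives
\begin{equation}
 \label{eq:constructed}
 \norm w_{9,-1}\le C\eps,\qquad\text{hence}\qquad
 \norm w_{9,0}\le Cr\le\eta/2 .
\end{equation}
Also \(T_x=1+O(hr)>0\). So the image of the graph is again a smooth graph, and
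it extends \(w\) invariantly to \(\xi+h\eps/4\). It follows that \(w\) is
smooth beyond the supremum of all such \(\xi\). If this supremum were less than
\(r\), then \eqref{eq:constructed} and continuity would give
\(\norm w_{9,0}\le\eta\) on a longer interval. Thus the graph reaches \(x=r\)
and satisfies \eqref{eq:constructed}.

Restrict \(m_\att=\phi+\eps(\Gamma+w)\) to \(x\ge-2\delta\), where the dynamics
is the original one. The bound
\(\abs{\partial_x^i\partial_L^jw}\le\eta\sigma^{-i}\) gives
\eqref{eq:admissible} for \(i\le5\), \(j\le2\), up to \(x=r\). The drift
conditions follow from \(\frac14\le P_0,P\le1\), and the stages are within
\(O(h\eps)\) of the graph. Every point of the restricted graph is the image of
a point of the unrestricted one, which gives invariance under the inverse step.
For the flow, the graph is an arc of the orbit that contains the initial
segment. It is therefore tangent to the field and independent of \(h\).
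Reflection gives the repelling graphs.
\end{proof}

\section{Construction of a matched rule}
\label{app:matched}

We show that the graphs of Appendix~\ref{app:existence} are matched. The first
condition of Definition~\ref{def:matched} was verified there. It remains to
prove \eqref{eq:matching} with constants independent of \(r\). By reflection we
need only treat the attracting side, where we keep the cut-off field.

On \([-5\delta,-\delta/8]\) the weight \(\sigma\) is of order one. The norms
\(\norm\cdot_{n,k}\) are then equivalent to the \(C^n\) norms in \((x,L)\), and
\eqref{eq:constructed} says that \(w_\fl\) and \(w_\rk\) are \(O(\eps)\) in
\(C^9\). For \(x\le-\delta/4\), the residual
\[
 \Res(x,w_\fl(x))=(1+h\mu)w_\fl+h\eps G-w_\fl(x+h\eps P)
\]
is therefore \(O(\eps)\) in \(C^9\) as a function of \((x,L,h)\). It has a
triple zero at \(h=0\), because the method has order two for the cut-off field.
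So \(\rho_h\) in \eqref{eq:Uh} is bounded in \(C^6\) as a function of
\((x,L,h)\). By Lemma~\ref{lem:derivatives}, \(U_h\) is bounded in \(C^6\) for
\(x\le-\delta/4\).

Consequently \(p-P_0\) and \(a-a_0\) are \(O(h)\) in \(C^4\), and
\eqref{eq:quotient} gives
\[
 \norm{(\Lop_h-\Lop_0)u}_{C^4(x\le-\delta/2)}
 \le Ch\norm u_{C^6(x\le-\delta/4)} .
\]
For \(0<h'<h\) it follows that
\[
 \Lop_h(U_h-U_{h'})=\rho_h-\rho_{h'}+(\Lop_{h'}-\Lop_h)U_{h'}=O(h)
 \quad\text{in }C^4(x\le-\delta/2).
\]
Lemma~\ref{lem:derivatives} now gives \(U_h-U_{h'}=O(h)\) in the same norm.
Hence \(U_h\) converges in \(C^4\) as \(h\to0\), at rate \(O(h)\), to a
uniformly bounded limit \(U_{\att,2}\). On the collar
\(U_h=(m_{\rk,\att}-m_{\fl,\att})/(h^2\eps^2)\), so this is
\eqref{eq:matching}. \qed

\begin{thebibliography}{99}

\bibitem{Lu}
H.~Lu, Local maximal-canard threshold shifts under Runge--Kutta
discretization: an observable-specific order condition, arXiv:2608.04304,
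version dated 23 August 2026.

\bibitem{BCDD}
E.~Beno\^it, J.-L.~Callot, F.~Diener and M.~Diener, Chasse au canard,
\emph{Collect. Math.} 32 (1981), 37--119.

\bibitem{DR}
F.~Dumortier and R.~Roussarie, Canard cycles and center manifolds,
\emph{Mem. Amer. Math. Soc.} 121 (1996), no.~577.

\bibitem{KS}
M.~Krupa and P.~Szmolyan, Extending geometric singular perturbation theory to
nonhyperbolic points---fold and canard points in two dimensions,
\emph{SIAM J. Math. Anal.} 33 (2001), 286--314.

\bibitem{Brons}
M.~Br{\o}ns, An iterative method for the canard explosion in general planar
systems, arXiv:1209.1109.

\bibitem{ElRabih}
A.~El-Rabih, Canards solutions of difference equations with small step size,
\emph{J. Difference Equ. Appl.} 9 (2003), 911--931.

\bibitem{FS}
A.~Fruchard and R.~Sch\"afke, Bifurcation delay and difference equations,
\emph{Nonlinearity} 16 (2003), 2199--2220.

\bibitem{NS}
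K.~Nipp and D.~Stoffer, Invariant manifolds and global error estimates of
numerical integration schemes applied to stiff systems of singular perturbation
type. Part~I: RK-methods, \emph{Numer. Math.} 70 (1995), 245--257.

\bibitem{EJ}
M.~Engel and H.~Jard\'on-Kojakhmetov, Extended and symmetric loss of stability
for canards in planar fast--slow maps, arXiv:1912.10286.

\bibitem{EKPS}
M.~Engel, C.~Kuehn, M.~Petrera and Y.~Suris, Discretized fast--slow systems
with canards in two dimensions, arXiv:1907.06574.

\bibitem{EG}
M.~Engel and G.~A.~Gottwald, Canards in modified equations for Euler
discretizations, arXiv:2304.08797.

\bibitem{PR}
A.~Prothero and A.~Robinson, On the stability and accuracy of one-step methods
for solving stiff systems of ordinary differential equations,
\emph{Math. Comp.} 28 (1974), 145--162.

\bibitem{HLR}
E.~Hairer, C.~Lubich and M.~Roche, Error of Runge--Kutta methods for stiff
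problems studied via differential algebraic equations, \emph{BIT} 28 (1988),
678--700.

\bibitem{Butcher}
J.~C.~Butcher, The effective order of Runge--Kutta methods, in
\emph{Conference on the Numerical Solution of Differential Equations}, Lecture
Notes in Math. 109, Springer, 1969, 133--139.

\bibitem{HMKV}
Y.~Hadjimichael, C.~B.~Macdonald, D.~I.~Ketcheson and J.~H.~Verner, Strong
stability preserving explicit Runge--Kutta methods of maximal effective order,
arXiv:1207.2902.

\end{thebibliography}

\end{document}
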